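\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{m_\tau}
\newcommand{\mpi}{m_\pi}
\newcommand{\fpi}{f_\pi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\begin{center}
{\Large\bf UNITARITY BOUNDS ON RADIATIVE TAU DECAYS\\[1mm]
WITH ONE PSEUDOSCALAR MESON}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We derive bounds on the decay $\tau\to\nu\pi\gamma$ which hold for any line
shape of the form factors $F_V$ and $F_A$. Existing calculations disagree
even on the sign of the interference between internal bremsstrahlung and
axial radiation. We confine this term to an interval fixed by $F_A(0)$, the
direct axial rate and a part of the Baldin sum rule for the pion. With
generous upper limits on the inclusive quantities involved, the structure
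dependent real photon correction to $\tau\to\nu\pi(\gamma)$ exceeds
$-0.087\,\%$. The axial contributions used in current tests of lepton
universality violate the bound. To obtain them with the measured $F_A(0)$, a
single partial wave of the $\gamma\pi$ cross section would have to average
more than $200\,\mu$b above the tau mass.
\end{quotation}

%=====================================================================
\section{Introduction}

The decays $\tau\to\nu\pi(K)$ test lepton universality at the level of a few
per mille, and at this accuracy the radiative modes $\tau\to\nu\pi(K)\gamma$
must be under control. Their amplitude consists of internal bremsstrahlung
(IB) and a structure dependent part with two form factors $F_V(t)$ and
$F_A(t)$. The radiative pion decay determines these near $t=0$, but the tau
decay needs them up to $t=\mt^2$.

Decker and Finkemeier \cite{DF} described the form factors by Breit-Wigner
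resonances. Later calculations used a light front quark model \cite{GL},
resonance chiral theory \cite{GR} and light cone sum rules \cite{BM}. Let
$\delta$ be the structure dependent part of the radiative rate, interference
included, in units of $\Gamma(\tau\to\nu\pi)$. The Breit-Wigner model gives
$\delta=0.05\,\%$ \cite{DF95}. The universality test of Ref.~\cite{AHLRR}
takes $\delta=0.15\,\%$ from Ref.~\cite{GR} and regards its error as smaller
than $0.01\,\%$.

Finkemeier \cite{F26} has recently corrected the sign of the vector term in
the latter result, which gives $0.146\,\%$. He traces the remaining
discrepancy to the IB-axial interference, about $-0.6\cdot10^{-3}$ in one
calculation and $+0.34\cdot10^{-3}$ in the other. He concludes that the
dependence of this term on the shape of $F_A$ is the dominant uncertainty.
To our knowledge no bound on this dependence has been given.

Here we derive such a bound without parametrizing the form factors. One
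ingredient is the Schwarz inequality for the absorptive part. Terazawa and
West \cite{TW} used it to limit the asymptotic behaviour of the
$\pi^0\gamma\gamma^*$ vertex, and Broadhurst \cite{Br} applied it to nucleon
form factors. Related positivity arguments underlie the Okubo bounds
\cite{Ok} and the form factor bootstrap \cite{AKR}. We apply the inequality
to a single partial wave and integrate it with the Baldin sum rule. The main
new step is a sum rule in which the resonance region, where $F_A$ is least
known, is controlled by the direct axial rate itself.

Sec.~2 fixes the notation and Sec.~3 contains the general constraints on the
form factors. The bounds on the interference terms are derived in Sec.~4 and
evaluated in Sec.~5. Sec.~6 deals with the kaon, and Sec.~7 summarizes the
results and their limitations.

%=====================================================================
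\section{Kinematics and the Decay Rate}

For $\tau^-(P)\to\nu_\tau\,\pi^-(p)\,\gamma(k)$ we put $t=(p+k)^2$ and
\begin{equation}
x=\frac{2P\cdot k}{\mt^2},\qquad z=\frac{t}{\mt^2},\qquad
r=\frac{\mpi}{\mt},\qquad w=z-r^2 .
\end{equation}
With $c=x-w$ and $d=w-zx$, the physical region is $r^2\le z\le1$, $c\ge0$,
$d\ge0$. All rates are given as ratios $R=\Gamma/\Gamma(\tau\to\nu\pi)$.

We work to order $\alpha$ and in the isospin limit. The form factors are the
dimensionless ones of Ref.~\cite{DF}. In this convention $F_V(0)$ and
$F_A(0)$ are both positive, as found in the addendum to Ref.~\cite{DF} and
confirmed in Ref.~\cite{F26}. In our variables the distribution of
Ref.~\cite{DF} reads
\begin{align}
\frac{d^2(R-R_{IB})}{dx\,dz}={}&C_1\big[f_{IB-V}\re F_V+f_{IB-A}\re F_A\big]
\nonumber\\
&+3C_2\big[f_{VV}(|F_V|^2+|F_A|^2)+2f_{VA}\re(F_VF_A^*)\big],
\end{align}
where
\begin{align}
f_{IB-V}&=\frac{wc}{x}, & f_{IB-A}&=-\frac{(w^2+2d)\,c}{wx},\nonumber\\
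f_{VV}&=2cd+(1-z)w^2, & f_{VA}&=w(d-zc).
\label{eq:f}
\end{align}
For $\mt=1777$~MeV, $\mpi=139.57$~MeV and $\fpi=92.5$~MeV we have
$r^2=0.006169$ and
\begin{equation}
C_1=\frac{\alpha\,\mt^2}{2\sqrt2\,\pi\fpi\mpi(1-r^2)^2}=0.2034,\qquad
C_2=\frac{\alpha\,\mt^4}{48\pi\fpi^2\mpi^2(1-r^2)^2}=2.931 .
\end{equation}

The term $f_{VA}$ drops out on integration over $x$. The others give
\begin{align}
R_{IB-V}&=C_1\int_{r^2}^1dz\,\psi_V\re F_V,\qquad
R_{IB-A}=-C_1\int_{r^2}^1dz\,\psi_A\re F_A,\nonumber\\
R_{XX}&=C_2\int_{r^2}^1dz\,W\,|F_X|^2\qquad(X=V,A),
\label{eq:R}
\end{align}
with
\begin{align}
\psi_V&=\frac{w^2}{z}\,u_V, & u_V&=1-z+z\ln z,\nonumber\\
\psi_A&=\frac{w}{z}\,u_A, & u_A&=1-z^2+2z\ln z+w\,u_V,\nonumber\\
W&=\frac{w^3}{z^2}\,D, & D&=(1-z)^2(1+2z).
\end{align}
We call $R_{VV}$ and $R_{AA}$ the direct rates. All four integrals are
infrared finite, and
\begin{equation}
\delta=R_{VV}+R_{AA}+R_{IB-V}+R_{IB-A}.
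\end{equation}

These formulae alone do not limit the axial interference. The function
$\psi_A^2/W=u_A^2/(wD)$ is not integrable at $w=0$, so for an arbitrary
function $F_A$ the value of $R_{IB-A}$ is unbounded at fixed $R_{AA}$.

%=====================================================================
\section{General Constraints on the Form Factors}

As usual we take $F_X$ to be real analytic, with a cut starting at
$t=4\mpi^2$ for $F_V$ and at $t=9\mpi^2$ for $F_A$, and to need at most one
subtraction:
\begin{equation}
F_X(z)=F_X(0)+z\,G_X(z),\qquad
G_X(z)=\frac1\pi\int d\zeta\,\frac{g_X(\zeta)}{\zeta-z-i0},\qquad
g_X=\frac{\im F_X}{z}.
\label{eq:disp}
\end{equation}

To bound $g_X$, go to the rest frame of the pion-photon system. Let the
photon have the linear polarization $\vec\epsilon$, and let $J$ be the
component of the quark current along a unit vector $\vec n\perp\vec k$. We
choose $\vec n\perp\vec\epsilon$ for the vector current and
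$\vec n=\vec\epsilon$ for the axial current. Up to constant phases the matrix
elements $\langle\pi\gamma|J|0\rangle$ are
\begin{equation}
{\cal A}_V=e\,\frac{t-\mpi^2}{2\mpi}F_V,\qquad
{\cal A}_A=e\left[\frac{t-\mpi^2}{2\mpi}F_A-\sqrt2\fpi\right].
\end{equation}
The pion pole does not contribute to a spatial component, and the seagull
term is real. To first order in $e$, unitarity gives
\begin{equation}
2\,|\im{\cal A}_X|=\Big|\sum_h\int d\Phi_h\;T^*(\gamma\pi\to h)\,
\langle h|J|0\rangle\Big| .
\label{eq:unit}
\end{equation}
The sum runs over hadronic states, and $d\Phi_h$ includes the factor
$(2\pi)^4\delta^4$. Only states with $J^P=1^-$ occur for $X=V$, and only
states with $J^P=1^+$ for $X=A$. Summing over these states we have
\begin{equation}
\sum_h\int d\Phi_h\,|\langle h|J|0\rangle|^2=\frac{t}{\pi}\,v_X,\qquad
\sum_h\int d\Phi_h\,|T|^2=2(t-\mpi^2)\,\sigma_X .
\end{equation}
Here $v_X$ is the spin one spectral function in the normalization of
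Ref.~\cite{ALEPH}, where the parton model value is $1/2$, and $\sigma_X$ is
the cross section for $\gamma\pi^-\to$ hadrons in the given partial wave. The
Schwarz inequality applied to (\ref{eq:unit}) yields the partial wave form of
the Terazawa-West bound,
\begin{equation}
(\im F_X)^2\le\frac{\mpi^2}{2\pi^2\alpha}\,\frac{t}{t-\mpi^2}\;v_X\,\sigma_X .
\label{eq:TW}
\end{equation}

The normalization can be checked on an isolated resonance, where
(\ref{eq:TW}) is an equality. The ratio of the direct $\pi\gamma$ spectrum to
the hadronic spectrum in tau decay is
$\pi\alpha(t-\mpi^2)^3|F_X|^2/(12\mpi^2t^2v_X)$. At the peak $F_X$ is
imaginary and $\sigma_X=24\pi tB/(t-\mpi^2)^2$, with $B$ the radiative
branching ratio of the resonance. The ratio of the spectra is then $B$, as it
should be.

The Baldin sum rule \cite{Ba} relates the total cross section to the
polarizabilities of the charged pion:
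\begin{equation}
\alpha_E+\beta_M=\frac{\mpi}{\pi^2}\int dt\,
\frac{\sigma_{tot}(t)}{(t-\mpi^2)^2}.
\label{eq:baldin}
\end{equation}
Let $S_X(\cO)$ be the contribution of $\sigma_X$ from a part $\cO$ of the
cut, and $S_X$ that from the whole cut. Then $S_V+S_A\le\alpha_E+\beta_M$.
Dividing (\ref{eq:TW}) by $t^2v_X$, using $1/t\le1/(t-\mpi^2)$ and
integrating, we find
\begin{equation}
\int_\cO dz\,\frac{g_X^2}{v_X}\le b_X(\cO):=
\frac{\mt^2\mpi}{2\alpha}\,S_X(\cO)
=0.0393\,\frac{S_X(\cO)}{10^{-5}\,{\rm fm}^3}.
\label{eq:b}
\end{equation}

If $v_X\le\bar v_X$ on the whole cut, $g_X$ is therefore square integrable.
The Hilbert transform preserves the $L^2$ norm \cite{Ti}, so
\begin{equation}
\int_{-\infty}^\infty dz\,(\re G_X)^2=\int dz\,g_X^2\le\bar v_X\,b_X .
\label{eq:planch}
\end{equation}
This already limits the direct rates. Since $W\le zD$, we have
$\int W dz\le0.15$ and $z^2W<0.078$, and the triangle inequality gives
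\begin{equation}
\sqrt{R_{XX}}\le F_X(0)\sqrt{0.15\,C_2}+\sqrt{0.156\,C_2\,\bar v_X\,b_X}.
\label{eq:upper}
\end{equation}

%=====================================================================
\section{Bounds on the Interference Terms}

\subsection{The Axial Form Factor}

Let $\chi$ be any real, square integrable function on $[r^2,1]$, and define
\begin{equation}
\tilde\chi(\zeta)=\frac1\pi\,{\rm P}\!\int_{r^2}^1dz\,\frac{\chi(z)}{\zeta-z}.
\end{equation}
For square integrable functions the order of the integrations may be
exchanged \cite{Ti}, so (\ref{eq:disp}) implies
$\int\chi\re G_A\,dz=\int\tilde\chi\,g_A\,dz$. We divide the cut into an
inner part $\cI$, contained in the decay region, and the remaining outer part
$\cO$. Writing $\psi_A=\chi/z+(\psi_A-\chi/z)$ we obtain the sum rule
\begin{align}
\int_{r^2}^1dz\,\psi_A\re F_A={}&F_A(0)\int_{r^2}^1dz\,\frac\chi z
+\int_{r^2}^1dz\Big(\psi_A-\frac\chi z\Big)\re F_A\nonumber\\
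&+\int_\cI dz\,\frac{\tilde\chi}{z}\im F_A+\int_\cO dz\,\tilde\chi\,g_A .
\label{eq:sumrule}
\end{align}
Define
\begin{align}
n_0&=\int_{r^2}^1dz\,\frac\chi z, &
n_1&=\int_{r^2}^1dz\,\frac{(\psi_A-\chi/z)^2}{W},\nonumber\\
n_2&=\int_\cI dz\,\frac{\tilde\chi^2}{z^2W}, &
n_3&=\int_\cO dz\,v_A\,\tilde\chi^2 .
\end{align}
By the Schwarz inequality, the sum of the second and third terms on the right
of (\ref{eq:sumrule}) is at most $[(n_1+n_2)\int W|F_A|^2dz]^{1/2}$ in
modulus. By (\ref{eq:b}) the last term is at most $[n_3\,b_A(\cO)]^{1/2}$.
Hence
\begin{equation}
\big|R_{IB-A}+C_1n_0F_A(0)\big|\le
C_1\sqrt{\frac{n_1+n_2}{C_2}\,R_{AA}}+C_1\sqrt{n_3\,b_A(\cO)} .
\label{eq:master}
\end{equation}

This is our central inequality. Every choice of $\chi$ and $\cI$ gives a
valid bound, as is usual for the dual form of an extremal problem. Choosing
$\chi$ thus involves no assumption about $F_A$. The form of $\psi_A$ has not
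been used, so (\ref{eq:master}) also holds for the interference in a bin of
the photon energy or invariant mass spectrum, with $\psi_A$ replaced by the
weight of that bin.

A useful $\chi$ must cancel $z\psi_A$ at threshold, and $\tilde\chi$ must
vanish at $z=1$ and be small beyond. With $\xi=w/(1-r^2)$ we take
\begin{equation}
\chi=w\,\bar u,\qquad \bar u=u_0(1-\xi)^2(1-2\xi),\qquad
u_0=u_A(r^2)=0.9372 .
\end{equation}
For $\cI$ we take $0.15\le\xi\le1$, that is
$0.70~{\rm GeV}\le\sqrt t\le\mt$. The $a_1$ then lies in $\cI$, and its
radiative width is not needed.

The polynomial $y(1-y)(1-2y)$ has zero integral over $[0,1]$. Writing
$1-y=(1-\xi)+(\xi-y)$ for the remaining factor in $\chi$, we get
\begin{align}
\tilde\chi&=\frac{(1-r^2)u_0}{\pi}\,(1-\xi)\,j(\xi),\nonumber\\
j(\xi)&={\rm P}\!\int_0^1dy\,\frac{y(1-y)(1-2y)}{\xi-y}\nonumber\\
&=\xi(1-\xi)(1-2\xi)\ln\Big|\frac{\xi}{1-\xi}\Big|+2\xi(1-\xi)-\frac16 .
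\end{align}
With $\varepsilon=r^2/(1-r^2)$ the first constant is
\begin{equation}
n_0=u_0\left\{\frac{1-r^2}{6}-r^2\Big[(1+\varepsilon)^2(1+2\varepsilon)
\ln\frac1{r^2}-\frac{13}6-4\varepsilon-2\varepsilon^2\Big]\right\}=0.1378 .
\end{equation}
The next two are
\begin{align}
n_1&=\int_0^1d\xi\,h_1, & h_1&=\frac{(u_A-\bar u)^2}{\xi D},\nonumber\\
n_2&=\frac{u_0^2}{\pi^2(1-r^2)^2}\int_{0.15}^1d\xi\,h_2, &
h_2&=\frac{j^2}{(1+2z)\,\xi^3}.
\end{align}
These bounded elementary functions are listed in Table~\ref{tab:int}.
Simpson's rule on the listed points gives $\int h_1=0.0354$ and
$\int h_2=0.239$. We round upwards and use
\begin{equation}
n_1<0.036,\qquad n_2<0.022 .
\end{equation}

\begin{table}
\caption{The functions entering $n_1$, $n_2$, $n_3$ and $n_V$.}
\label{tab:int}
$$
\begin{array}{lrrccc}
\xi&u_A-\bar u&j\quad&h_1&h_2&h_V\\ \hline\hline
0    &0      &-0.1667&0     &     &0\\
0.025&-0.0414&-0.2028&0.0687&     &0.0185\\
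0.05 &-0.0477&-0.1975&0.0460&     &0.0307\\
0.075&-0.0410&-0.1761&0.0228&     &0.0389\\
0.1  &-0.0278&-0.1449&0.0080&     &0.0443\\
0.15 & 0.0064&-0.0665&0.0003&0.999&0.0492\\
0.175& 0.0244&-0.0234&0.0037&0.075&0.0497\\
0.2  & 0.0419& 0.0202&0.0099&0.036&0.0493\\
0.25 & 0.0736& 0.1053&0.0258&0.471&0.0467\\
0.3  & 0.0991& 0.1822&0.0420&0.764&0.0426\\
0.35 & 0.1175& 0.2461&0.0553&0.827&0.0378\\
0.4  & 0.1286& 0.2939&0.0644&0.747&0.0328\\
0.5  & 0.1309& 0.3333&0.0691&0.443&0.0230\\
0.6  & 0.1115& 0.2939&0.0594&0.181&0.0146\\
0.7  & 0.0787& 0.1822&0.0415&0.040&0.0080\\
0.8  & 0.0423& 0.0202&0.0217&0.000&0.0035\\
0.9  & 0.0124&-0.1449&0.0062&0.010&0.0008\\
1    &0      &-0.1667&0     &0.009&0\\ \hline\hline
\end{array}
$$
\end{table}

The outer region has two pieces. The lower one extends from the three pion
threshold, $\xi=0.0497$, to $\xi=0.15$. There the table gives
$\int(1-\xi)^2j^2d\xi=0.0018$, which we round to $0.0019$. For $\xi>1$ we
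symmetrize the integral for $j$ under $y\to1-y$:
\begin{equation}
-j(\xi)=\int_0^1dy\,\frac{(1-2y)^2}{2}\,\frac{y(1-y)}{\xi(\xi-1)+y(1-y)} .
\end{equation}
The measure $\frac12(1-2y)^2dy$ has total weight $1/6$, and the mean of
$y(1-y)$ with respect to it is $1/10$. The last factor is concave in
$y(1-y)$, so Jensen's inequality gives
\begin{equation}
0\le(1-\xi)\,j\le\frac1{60}\,\frac{\xi-1}{\xi^2-\xi+1/10}\le\frac1{60\,\xi}.
\label{eq:tail}
\end{equation}
The square of the first upper bound integrates to
$0.779/3600<2.17\cdot10^{-4}$. If $v_A\le v_{lo}$ in the lower piece and
$v_A\le v_{hi}$ in the upper one, we therefore have
\begin{equation}
n_3\le\frac{(1-r^2)^3u_0^2}{\pi^2}
\big(0.0019\,v_{lo}+2.17\cdot10^{-4}\,v_{hi}\big).
\label{eq:n3}
\end{equation}
The prefactor equals $0.0874$.

\subsection{The Vector Form Factor}

The weight $\psi_V$ vanishes faster at threshold, and the Schwarz inequality
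can be applied directly to (\ref{eq:R}). With
$h_V=\psi_V^2/W=w\,u_V^2/D$, Table~\ref{tab:int} gives
$n_V=\int h_V\,dz=0.0225<0.023$. Thus for any $F_V$
\begin{equation}
|R_{IB-V}|\le C_1\sqrt{\frac{n_V}{C_2}R_{VV}}\le0.0181\sqrt{R_{VV}} .
\label{eq:vec}
\end{equation}

%=====================================================================
\section{Results for the Decay Rate}

Let $\eta=S_A(\cO)/(10^{-5}\,{\rm fm}^3)$. Our standard input is the
following.
\begin{itemize}
\item $F_A(0)=0.0119$ from the radiative pion decay \cite{PDG}, and
$F_V(0)=0.027$ from the anomaly.
\item $v_{lo}=0.03$, $\bar v_A=1.2$ and $\bar v_V=3$. These are rough upper
envelopes of the measured spectral functions \cite{ALEPH}.
\item $v_{hi}=1$, twice the parton value. This is an assumption, since $v_A$
is not measured above the tau mass.
\item $\eta\le1.5$ and $S_V+S_A\le4\cdot10^{-5}\,{\rm fm}^3$.
\end{itemize}

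The limit on $\eta$ is generous. Let $\bar\sigma_{lo}$ and $\bar\sigma_{hi}$
be the averages of $\sigma_A$ over the two outer pieces, with the weight of
(\ref{eq:baldin}). Then
\begin{equation}
\eta=0.12\,\frac{\bar\sigma_{lo}}{\mu{\rm b}}
+0.0089\,\frac{\bar\sigma_{hi}}{\mu{\rm b}} .
\label{eq:eta}
\end{equation}
Below $0.7$~GeV the cross section for $\gamma\pi\to3\pi$ rises from zero to
the order of a microbarn \cite{COMPASS}, and we allow
$\bar\sigma_{lo}=1\,\mu$b. Then $\eta=1.5$ leaves room for $150\,\mu$b in the
$1^+$ wave alone. This is about the size of the total $\gamma p$ cross
section, summed over all waves, at these energies \cite{PDG}.

The polarizabilities provide a cross check. In units of $10^{-5}\,{\rm fm}^3$,
$\alpha_E+\beta_M$ is $1.6$ in chiral perturbation theory \cite{GIS} and
$2.6\pm0.7$ in the preferred dispersive solution of Ref.~\cite{DP}. Both
values involve estimates of resonance exchange. A narrow resonance of spin $J$
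and mass $M$ contributes
$8(2J+1)\mpi M^3\Gamma_{\pi\gamma}/(M^2-\mpi^2)^4$. The radiative widths of
the $\rho$, $a_2$ and $b_1$, about $68$, $310$ and $230$~keV \cite{PDG}, thus
account for $0.71+0.35+0.22$. This leaves $0.3$ or $1.3\pm0.7$ for the $a_1$
and the continuum in all partial waves, and $\eta$ is only a part of that.

With the standard input $n_3<2.4\cdot10^{-5}$, and (\ref{eq:master}) becomes
\begin{equation}
\boxed{\;\big|R_{IB-A}+0.0280\,F_A(0)\big|\le0.0287\sqrt{R_{AA}}
+0.198\cdot10^{-3}\sqrt\eta\;}
\label{eq:main}
\end{equation}
The interval is centred at $-0.333\cdot10^{-3}$, and the last term is at most
$0.243\cdot10^{-3}$.

A constant form factor provides a test. It has no absorptive part, and
(\ref{eq:R}) gives $R_{IB-A}=-0.48\cdot10^{-3}$ and
$R_{AA}=0.059\cdot10^{-3}$.\footnote{Ref.~\cite{F26} quotes half this
interference for a constant form factor. We do not reproduce that number.}
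The two sides of (\ref{eq:main}) with $\eta=0$ are $0.14\cdot10^{-3}$ and
$0.22\cdot10^{-3}$. So for this centre the coefficient of $\sqrt{R_{AA}}$ is
within a factor $1.6$ of the best possible one.

The standard input still permits $|\im F_A|$ to be nearly $20\,F_A(0)$ at all
energies above the tau mass, whereas QCD predicts that $F_A$ falls like $1/t$
\cite{GKN}. We therefore also consider the additional assumption
\begin{equation}
|\im F_A(t)|\le F_A(0)\qquad\mbox{for }t\ge\mt^2 .
\label{eq:fall}
\end{equation}
By (\ref{eq:tail}) the upper piece of $\cO$ then contributes at most
$C_1(1-r^2)u_0F_A(0)/(60\pi)=0.012\cdot10^{-3}$. By (\ref{eq:n3}) and
(\ref{eq:eta}) with $\bar\sigma_{lo}=1\,\mu$b, the lower piece contributes at
most $0.032\cdot10^{-3}$. The last term of (\ref{eq:main}) may then be
replaced by $0.045\cdot10^{-3}$.

The published rates refer to $E_\gamma\ge50$~MeV, so we must also bound the
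contribution of the region $x<x_0=0.0563$. There $d\le w\le x$ and
$z<0.0625$, and (\ref{eq:f}) gives
\begin{equation}
|f_{IB-A}|\le2.06\Big(1-\frac w{x_0}\Big),\quad
f_{IB-V}\le x_0\Big(1-\frac w{x_0}\Big),\quad
|f_{VA}|\le f_{VV}\le2xw .
\end{equation}
After integration over $x$ the axial weight is below
$\omega=2.06\,(x_0-w)^2/x_0$, for which $\int\omega\,dz<0.0022$ and
$(\int z^2\omega^2dz)^{1/2}<2.2\cdot10^{-4}$. Using (\ref{eq:planch}) with
$\bar v_Ab_A<0.19$, we find that the cut changes $R_{IB-A}$ by less than
\begin{equation}
C_1\big[0.0022\,F_A(0)+2.2\cdot10^{-4}\sqrt{0.19}\,\big]<0.025\cdot10^{-3}.
\end{equation}
The same estimate gives less than $0.002\cdot10^{-3}$ for $R_{IB-V}$. For the
quadratic terms we use $3\int f_{VV}dx<2.1\cdot10^{-4}$ and
\begin{equation}
\Big(\int_{w<x_0}dz\,|F_X|^2\Big)^{1/2}\le
F_X(0)\sqrt{x_0}+0.0625\sqrt{2\bar v_Xb_X}.
\end{equation}
The change of $R_{AA}$ is then below $0.002\cdot10^{-3}$, and that of
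$\delta$ is below $0.04\cdot10^{-3}$. These are the only places, apart from
(\ref{eq:upper}), where $\bar v_X$ and the limit on $S_V+S_A$ are used.

\begin{table}
\caption{Published axial contributions for $E_\gamma\ge50$~MeV and the
allowed range of $R_{IB-A}$ at the same $R_{AA}$, in units of $10^{-3}$. The
ranges include the effect of the cut and the rounding of $R_{AA}$. The first
row has the sign of the addendum to Ref.~\protect\cite{DF}.}
\label{tab:res}
$$
\begin{array}{lcccc}
&R_{AA}&R_{IB-A}&\mbox{standard input}&\mbox{with (\ref{eq:fall})}\\
\hline\hline
\mbox{Breit-Wigner \cite{DF}}&0.33&-0.57&[-1.13,\,+0.47]&[-0.94,\,+0.27]\\
\mbox{resonance chiral \cite{GR}}&0.15&+0.34&[-0.97,\,+0.30]&[-0.77,\,+0.10]\\
\hline\hline
\end{array}
$$
\end{table}

Table~\ref{tab:res} compares the bound with the two calculations. The
Breit-Wigner result is allowed. The result of Ref.~\cite{GR}, which is used in
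Ref.~\cite{AHLRR} and retained in Ref.~\cite{F26}, is not. It would require
$\eta>2$, which by (\ref{eq:eta}) means $\bar\sigma_{hi}>200\,\mu$b. With
(\ref{eq:fall}) it exceeds the upper limit by a factor of three. So the
discrepancy between the two calculations cannot be explained by a physically
admissible difference in the shape of $F_A$.

A probable cause is the normalization. Take the axial form factor in Eq.~(10)
of Ref.~\cite{AHLRR} and convert it with the factor $-2\sqrt2\mpi$
established in Ref.~\cite{F26}. This gives
\begin{equation}
F_A(0)=-\sqrt2\,\mpi\fpi\Big(\frac1{M_V^2}-\frac2{M_A^2}\Big).
\end{equation}
For $M_V=m_\rho$ and $M_A=1.23$ to $1.26$~GeV the value is $-0.006$ to
$-0.007$, opposite in sign to the measured one. Rescaling the Breit-Wigner
numbers to $F_A(0)=-0.007$ gives $R_{IB-A}=+0.34\cdot10^{-3}$ and
$R_{AA}=0.12\cdot10^{-3}$, close to the second row of the table. We have not
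repeated the calculation of Ref.~\cite{GR}, so this explanation is only an
indication. The violation of the bound does not depend on it.

We can now keep the other three contributions of each calculation and replace
its axial interference by the allowed range. The sum
$R_{VV}+R_{IB-V}+R_{AA}$ is $(0.99-0.02+0.15)\cdot10^{-3}$ in resonance chiral
theory \cite{GR,F26} and $(0.75-0.05+0.33)\cdot10^{-3}$ in the Breit-Wigner
model. With (\ref{eq:fall}) we obtain
\begin{equation}
\delta=(0.08\pm0.05)\,\%\qquad\mbox{and}\qquad\delta=(0.07\pm0.06)\,\%,
\label{eq:delta}
\end{equation}
respectively. Without (\ref{eq:fall}) each range widens by $0.02\,\%$ on
either side. These ranges cover every admissible shape of $F_A$ at the given
$R_{AA}$. They do not include the errors of the three retained terms.

Finally, a lower bound follows with no model value at all. Since
$R-a\sqrt R\ge-a^2/4$, Eqs.~(\ref{eq:main}) and (\ref{eq:vec}) with the
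standard input imply
\begin{equation}
R_{AA}+R_{IB-A}>-0.783\cdot10^{-3},\qquad
R_{VV}+R_{IB-V}>-0.082\cdot10^{-3}.
\end{equation}
The internal bremsstrahlung above $50$~MeV is $R_{IB}=13.1\cdot10^{-3}$
\cite{DF}. Therefore
\begin{equation}
\delta>-0.087\,\%,\qquad
\frac{\Gamma(\tau\to\nu\pi\gamma,\ E_\gamma\ge50~{\rm MeV})}
{\Gamma(\tau\to\nu\pi)}>12.1\cdot10^{-3}.
\label{eq:lower}
\end{equation}
The second limit lies $11\,\%$ below the Breit-Wigner prediction, which is
$13.6\cdot10^{-3}$ with the signs of the addendum. The corresponding upper
bounds are weak: Eq.~(\ref{eq:upper}) gives only $R_{AA}<0.1$.

%=====================================================================
\section{The Decay $\tau\to\nu K\gamma$}

The derivation of (\ref{eq:master}) used neither $G$ parity nor current
conservation, since a spatial component of the current selects $J=1$ in any
case. The inequality therefore holds for the kaon after the replacements
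$\mpi\to m_K$ and $\fpi\to f_K$. The vector and axial cuts start at
$(m_K+\mpi)^2$ and $(m_K+2\mpi)^2$, and the inclusive quantities are the
strange spectral functions and the $\gamma K$ cross section. These are much
less well known, and we do not quote a number for the axial bound.

The vector bound needs no such input. The integral $n_V$ decreases with the
meson mass, and $C_1^2/C_2=6\alpha/[\pi(1-r^2)^2]=0.0164$ for the kaon. Hence,
in units of $\Gamma(\tau\to\nu K)$,
\begin{equation}
|R_{IB-V}|\le0.020\sqrt{R_{VV}},\qquad R_{VV}+R_{IB-V}>-0.10\cdot10^{-3}.
\end{equation}

%=====================================================================
\section{Summary and Discussion}

We have bounded the dependence of the rate for $\tau\to\nu\pi\gamma$ on the
shape of the form factors. The inequality (\ref{eq:master}) follows from a
once subtracted dispersion relation and unitarity. Its numerical form
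(\ref{eq:main}) needs in addition upper limits on the axial spectral function
and on one partial wave of the $\gamma\pi$ cross section, both outside the
resonance region. Above the tau mass these limits are assumptions, which we
have chosen generously and whose effect is explicit in (\ref{eq:n3}) and
(\ref{eq:main}).

The bound has three consequences. It gives the lower limits (\ref{eq:lower}),
which involve no resonance model. It excludes the pair of axial contributions
on which the current value $\delta=0.146\,\%$ rests. And it replaces the
factor of three between the two existing predictions by the compatible ranges
(\ref{eq:delta}). The shift of about $-0.07\,\%$ from the current value is
much larger than the error assigned to this correction in Ref.~\cite{AHLRR},
though small compared with the error of $0.57\,\%$ quoted there for the virtual
corrections.

We have not obtained a useful upper limit on the direct rates, nor fixed the
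sign of the axial interference. In particular a value of $\delta$ near
$0.15\,\%$ remains possible if $R_{AA}$ is larger than resonance chiral theory
predicts. The direct rates are dominated by hard photons in the resonance
region and are accessible to experiment. By (\ref{eq:main}) and
(\ref{eq:vec}), measured upper limits on them would be enough to bound
$\delta$ from both sides.

%=====================================================================
\begin{thebibliography}{99}
\bibitem{DF} R. Decker and M. Finkemeier, Phys. Rev. D 48 (1993) 4203;
Addendum, Phys. Rev. D 50 (1994) 7079.
\bibitem{GL} C. Q. Geng and C. C. Lih, Phys. Rev. D 68 (2003) 093001.
\bibitem{GR} Z.-H. Guo and P. Roig, Phys. Rev. D 82 (2010) 113016. The
entries of their Table I are quoted here from Ref.~\cite{F26}.
\bibitem{BM} A. Bansal and N. Mahajan, Phys. Rev. D 103 (2021) 056017.
\bibitem{DF95} R. Decker and M. Finkemeier, Nucl. Phys. B 438 (1995) 17.
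\bibitem{AHLRR} M. A. Arroyo-Ure\~na, G. Hern\'andez-Tom\'e,
G. L\'opez-Castro, P. Roig and I. Rosell, Phys. Rev. D 104 (2021) L091502,
arXiv:2107.04603.
\bibitem{F26} M. Finkemeier, arXiv:2607.04435.
\bibitem{TW} H. Terazawa, Phys. Rev. D 6 (1972) 2530; G. B. West, Phys. Rev.
Lett. 30 (1973) 1271. See also E. Ruiz Arriola and W. Broniowski,
arXiv:1004.0837.
\bibitem{Br} D. J. Broadhurst, SLAC-PUB-1008 (1972).
\bibitem{Ok} S. Okubo, Phys. Rev. D 3 (1971) 2807; B. Ananthanarayan,
I. Caprini and B. Kubis, arXiv:1410.6276.
\bibitem{AKR} J. Albert, D. Kosva and L. Rastelli, arXiv:2606.19420.
\bibitem{ALEPH} M. Davier, A. H\"ocker, B. Malaescu, C. Z. Yuan and Z. Zhang,
arXiv:1312.1501.
\bibitem{Ba} A. M. Baldin, Nucl. Phys. 18 (1960) 310. For the pion see
M. Moinester and S. Scherer, arXiv:1905.05640.
\bibitem{Ti} E. C. Titchmarsh, {\it Introduction to the Theory of Fourier
Integrals} (Oxford, 1948), Ch.~V.
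\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024)
030001.
\bibitem{COMPASS} C. Adolph et al. (COMPASS), Phys. Rev. Lett. 108 (2012)
192001.
\bibitem{GIS} J. Gasser, M. A. Ivanov and M. E. Sainio, Nucl. Phys. B 745
(2006) 84.
\bibitem{DP} L.-Y. Dai and M. R. Pennington, arXiv:1611.04441, Table 1.
\bibitem{GKN} G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22 (1980) 2157;
Y. Grossman, M. K\"onig and M. Neubert, JHEP 04 (2015) 101.
\end{thebibliography}

\end{document}
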